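\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\I}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\gT}{\mathscr T}
\newcommand{\gR}{\mathscr R}
\newcommand{\gU}{\mathscr U}
\newcommand{\gG}{\mathscr G}
\newcommand{\gK}{\mathscr K}
\newcommand{\ord}{\operatorname{ord}}

\title{A Manin--Mumford Theorem for Partial Theta Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
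A partial theta series $\sum_{n\ge1}n^\nu f(n)q^{\lambda n^2}$ with $f$ periodic has a boundary value at every root of unity. These numbers give the Witten--Reshetikhin--Turaev invariants of all Seifert fibered homology spheres. We determine the algebraic relations between them, in any number of variables. Up to finitely many exceptions, the solutions of a given equation come from multiplicative relations between the roots of unity and linear relations between the series. We also prove a stronger statement about points of bounded height. In particular, a connected sum of Seifert homology spheres is determined, among such sums, by its invariants at any infinite set of roots of unity. In the proof, the Discrete Fourier Transform turns Galois conjugates into values of functions akin to Riemann's non-differentiable function, and a Stokes phenomenon shows that these functions are algebraically independent.
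\end{abstract}

\maketitle

Partial theta series entered topology through their limits at roots of unity. These limits give the Witten--Reshetikhin--Turaev (WRT) invariants of the Poincar\'e sphere \cite{LZ} and of the other Seifert homology spheres \cite{FIMT,AM}, and they are among the basic examples of quantum modular forms \cite{Za1,Za2}. Han, Li, Sauzin and Sun \cite{HLSS} traced their quantum modularity to a Stokes phenomenon and to the Discrete Fourier Transform (DFT). We use the same two mechanisms to answer an arithmetic question: \emph{which algebraic relations hold between these limits?}

The limits are cyclotomic numbers, and the Galois group permutes them as it permutes the roots of unity. In this respect they resemble torsion points and singular moduli, whose relations are described by theorems of Manin--Mumford and Andr\'e--Oort type \cite{La,An}. Theorem~\ref{thmMM} is the corresponding statement for partial theta series, and Theorem~\ref{thmH} extends it to points of bounded height. We know of no earlier result of this kind for quantum modular forms. The closest work is that of Demirci Akarsu and Marklof \cite{DM} and of Bettin and Drappeau \cite{BD}, who found the limit distribution of the values of a single function at the fractions with a large common denominator. The plan of deducing Zariski density from equidistribution of Galois orbits follows \cite{SUZ,Bi}.

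Habiro \cite{Ha} asked whether the WRT invariants of a homology sphere at an arbitrary infinite set of roots of unity determine all the others. In Section~\ref{secSeifert} we show that they do within the class of connected sums of Seifert homology spheres, and that they then determine the manifold.

Our results are limited to sums over one index. They say nothing about plumbings with several nodes or about hyperbolic manifolds, and the proof gives no explicit bound for the exceptional sets.

\section{From partial theta series to special points}\label{secStat}

We write $\e(x)=\ee^{2\pi\I x}$. A pair $(\nu,f)$ is \emph{admissible} if $\nu\in\Z_{\ge0}$ and $f\colon\Z\to\C$ is periodic with $f(-n)=(-1)^{\nu+1}f(n)$. For such a pair and $\lambda\in\Q^*$, consider the formal trigonometric series
\begin{equation}\label{eqdef}
\begin{aligned}
\Theta(x;\nu,f,\lambda)&=\sum_{n\ge1}n^{\nu}f(n)\,\e(\lambda n^2x),\\
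R(x;\nu,f,\lambda)&=\sum_{n\ge1}n^{-\nu-1}f(n)\,\e(\lambda n^2x).
\end{aligned}
\end{equation}
Let $\gT$ be the span of the series of the first kind, and $\gR$ the span of those of the second kind. We call the elements of $\gR$ \emph{Riemann series}. Both spaces are stable under the substitutions $x\mapsto ax+b$ with $a\in\Q^*$, $b\in\Q$.

Fix $M\ge1$, $\nu_0\ge0$ and a finite set $\Lambda\subset\Q^*$ whose elements are distinct modulo squares. The series \eqref{eqdef} with $\lambda\in\Lambda$, $\nu\le\nu_0$ and $f$ of period $M$ span a \emph{standard subspace} of $\gT$, or of $\gR$. It is the direct sum over $(\lambda,\nu)$ of the spaces of admissible $M$-periodic functions. Indeed, different $\lambda\in\Lambda$ give disjoint frequencies, and different powers of $n$ are independent on every arithmetic progression. A \emph{standard basis} is a basis of such a space made of series \eqref{eqdef} with $f$ rational-valued.

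Every finite set of series lies in a standard subspace, because one can replace $\lambda$ by $\lambda/j^2$ and $f$ by a function supported on $j\Z$. After a substitution $x\mapsto Nx$ with $N\in\Z_{>0}$, one can also arrange that $\Lambda\subset\Z$.

Let $\theta=\sum a_\rho\,\e(\rho x)\in\gT$ and $\alpha\in\Q$. As $t\to0^+$, the sum $\sum a_\rho\,\e(\rho\alpha)\ee^{-|\rho|t}$ has an asymptotic expansion in integer powers of $t^{1/2}$. The \emph{boundary value} $\theta(\alpha)$ is its constant term; it is the radial limit whenever that limit exists. By \cite[Remark~3.2]{HLSS}, the boundary value of $\Theta(\,\cdot\,;\nu,f,\lambda)$ is $L(-\nu,F)$, where $F(n)=f(n)\e(\lambda\alpha n^2)$. If $N$ is a period of $F$, the classical formula with Bernoulli polynomials gives
\begin{equation}\label{eqBern}
\Theta(\alpha;\nu,f,\lambda)=-\frac{N^\nu}{\nu+1}\sum_{n=1}^{N}f(n)\,\e(\lambda\alpha n^2)\,B_{\nu+1}\Big(\frac nN\Big).
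\end{equation}

\begin{rem}
Admissibility is no restriction, since for the opposite parity the boundary value does not depend on $\alpha$ \cite[Remark~3.2]{HLSS}. The higher coefficients of the asymptotic series at $\alpha$ are covered as well, since they are constant multiples of $L(-\nu-2p,F)$.
\end{rem}

Let $\gT_\Z\subset\gT$ consist of the series with integer frequencies. For these, $\theta(\alpha)$ depends only on $\zeta=\e(\alpha)$, and we also write $\theta(\zeta)$. Fix $\theta_1,\dots,\theta_g\in\gT_\Z$, not necessarily distinct. For a torsion point $\zeta\in(\C^*)^g$, put
\[
\boldsymbol\theta(\zeta)=\big(\theta_1(\zeta_1),\dots,\theta_g(\zeta_g)\big)\in\C^g .
\]
A \emph{torsion coset} is the translate of a subtorus of $(\C^*)^g$ by a torsion point. For such a coset $B$, let $L_B\subset\C^g$ be the smallest \emph{affine} subspace that contains $\boldsymbol\theta(\zeta)$ for all torsion points $\zeta\in B$. It can be read off the formal series, see Remark~\ref{remLB}.

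\begin{thm}\label{thmMM}
Let $V\subset(\C^*)^g\times\C^g$ be a closed algebraic set. The torsion points $\zeta$ with $(\zeta,\boldsymbol\theta(\zeta))\in V$ lie in finitely many torsion cosets $B$, each of which satisfies $B\times L_B\subset V$.
\end{thm}

Let $h$ denote the absolute logarithmic Weil height, with $h(0)=0$.

\begin{thm}\label{thmH}
Suppose that the $\theta_i$ have algebraic coefficients. Let $P(Y,X)$ be a regular function on $(\C^*)^g\times\C^g$ defined over $\Qb$, and let $H>0$. The torsion points $\zeta$ with $h\big(P(\zeta,\boldsymbol\theta(\zeta))\big)\le H$ lie in finitely many torsion cosets $B$ such that the restriction of $P$ to $B\times L_B$ does not depend on $X$.
\end{thm}

When all the roots of unity are equal, the proof also gives a rate of growth.

\begin{thm}\label{thmOne}
Suppose that $\theta_1,\dots,\theta_g\in\gT_\Z$ are linearly independent, and let $0\ne P\in\C[Y^{\pm1},X_1,\dots,X_g]$. Then
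\[
z(\zeta)=P\big(\zeta,\theta_1(\zeta),\dots,\theta_g(\zeta)\big)
\]
vanishes at only finitely many roots of unity $\zeta$. If moreover $P$ and the $\theta_i$ have algebraic coefficients and $P$ involves some $X_i$, then there is $\delta>0$ such that $h(z(\zeta))\ge\delta\log\ord\zeta$ for all but finitely many $\zeta$.
\end{thm}

This is the true order of growth, since \eqref{eqBern} gives $h(z(\zeta))=O(\log\ord\zeta)$.

\subsubsection*{An example}
Kontsevich's function $\Phi(\zeta)=\sum_{n\ge0}(1-\zeta)\cdots(1-\zeta^n)$ satisfies
\[
\Phi(\e(\alpha))=-\tfrac12\,\e(-\alpha/24)\,\Theta\big(\alpha;1,(\tfrac{12}{\cdot}),\tfrac1{24}\big)
\]
by Zagier's strange identity \cite{Za1}. The integers $(n^2-1)/24$ are never $4$ modulo~$5$. Hence, with $\rho=\e(1/5)$,
\[
\sum_{j=0}^4\rho^j\,\Phi(\rho^j\zeta)=0\qquad\text{for every root of unity }\zeta .
\]
Thus $L_B$ can be a proper subspace even when the coordinates of $B$ are distinct. By Theorem~\ref{thmMM}, linear identities of this sort account for all the infinite families of relations between values of $\Phi$.

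\section{Reduction to generic sequences}\label{secRed}

A sequence $\beta=\beta^{(m)}\in(\Q/\Z)^r$ is \emph{generic} if, for each non-zero $\chi\in\Z^r$, we have $\chi\cdot\beta^{(m)}\neq0$ for all large $m$. The order of $\chi\cdot\beta^{(m)}$ then tends to infinity. We usually omit the index $m$. The three theorems follow from the next one, which is proved in Section~\ref{secGal}.

\begin{thm}\label{thmKey}
Let $\vartheta_1,\dots,\vartheta_D$ be a standard basis of a standard subspace of $\gT$ with $\Lambda\subset\Z$. Let $\chi_1,\dots,\chi_s\in\Z^r$ be non-zero and pairwise non-proportional, and let $\beta$ be a generic sequence. Put $\alpha_j=\chi_j\cdot\beta$, and let $c_j$ be the order of $\alpha_j$. If $P\in\Qb[Y_1^{\pm1},\dots,Y_r^{\pm1}][X_{jl}]$ involves at least one of the $sD$ variables $X_{jl}$, then
\[
\liminf_{m\to\infty}\ \frac{h\big(P(\e(\beta),\vartheta_l(\alpha_j))\big)}{\log\min_jc_j}>0 .
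\]
\end{thm}

A first consequence is that
\begin{equation}\label{eqdense}
\text{the points $\big(\e(\beta),\vartheta_l(\alpha_j)\big)$ are Zariski dense in $(\C^*)^r\times\C^{sD}$.}
\end{equation}
Indeed, these points are algebraic. If they were not dense, some non-zero $P$ with algebraic coefficients would vanish on them, and $X_{11}P$ would contradict the theorem.

\begin{proof}[Proof of Theorems \ref{thmMM} and \ref{thmH}]
Let $Z$ be the set of torsion points in question. By Laurent's theorem \cite{La}, the irreducible components of the Zariski closure of $Z$ are torsion cosets. Let $B$ be one of them, so that $Z\cap B$ is dense in $B$. There is nothing to prove if $B$ is a point.

Otherwise $B$ is the image of a finite morphism $\pi\colon(\C^*)^r\to(\C^*)^g$ of the form $\pi(\e(\beta))=\e(b+A\beta)$, where $b\in\Q^g$ and $A$ is an integer matrix of rank $r\ge1$. The set $\pi^{-1}(Z)$ consists of torsion points and is Zariski dense. It therefore contains $\e(\beta)$ for some generic sequence $\beta$: at step $m$, avoid the kernels of the first $m$ non-trivial characters.

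Write the non-zero rows of $A$ as $a_i\chi_{j(i)}$, with $a_i\in\Z$ and with $\chi_1,\dots,\chi_s\in\Z^r$ pairwise non-proportional. Multiplying all the $a_i$ by a positive integer does not change $B$. So we may suppose that the series $\theta_i(a_ix+b_i)$ lie in one standard subspace with $\Lambda\subset\Z$. Expanding them in a standard basis $(\vartheta_l)$ gives an affine map $\Psi\colon\C^{sD}\to\C^g$ such that
\[
\boldsymbol\theta\big(\pi(\e(\beta))\big)=\Psi\big(\vartheta_l(\chi_j\cdot\beta)\big)\qquad\text{for all }\beta\in(\Q/\Z)^r .
\]
In particular $L_B$ is contained in the image of $\Psi$.

By \eqref{eqdense}, a regular function that vanishes at $(\zeta,\boldsymbol\theta(\zeta))$ for all $\zeta\in Z\cap B$ vanishes on $B\times\Psi(\C^{sD})$. Applied to the equations of $L_B$, this gives $L_B=\Psi(\C^{sD})$. Applied to the equations of $V$, it gives Theorem~\ref{thmMM}.

In the case of Theorem~\ref{thmH}, the polynomial $P(\pi(Y),\Psi(X))$ has algebraic coefficients, and its values along our sequence have bounded height. By Theorem~\ref{thmKey} it does not involve $X$.
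\end{proof}

\begin{rem}\label{remLB}
The equality $L_B=\Psi(\C^{sD})$ describes $L_B$. A zero row of $A$ gives the equation $X_i=\theta_i(b_i)$. Each class of proportional rows gives the linear relations satisfied by the formal series $\theta_i(a_ix+b_i)$ of that class. There are no other equations.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmOne}]
Choose $N$ such that the $\theta_i(Nx)$ lie in a standard subspace with $\Lambda\subset\Z$, and write $\zeta=\e(N\beta)$. The $\theta_i(\zeta)$ are then independent linear forms in the $\vartheta_l(\beta)$. So $z(\zeta)$ is a non-zero polynomial in $\e(\pm\beta)$ and the $\vartheta_l(\beta)$, which involves the latter if $P$ involves some $X_i$. Any sequence of distinct $\zeta$ gives a generic sequence $\beta$, with $\ord\beta\ge\ord\zeta$. Now apply \eqref{eqdense} and Theorem~\ref{thmKey} with $r=s=1$.
\end{proof}

\section{The role of the Discrete Fourier Transform}\label{secDFT}

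The boundary value at $a/c$ is the value of a Riemann series at the inverse of $a$ modulo $c$, divided by $c$.

\begin{thm}\label{thmDual}
Let $\vartheta_l=\Theta(\,\cdot\,;\nu_l,f_l,\lambda_l)$, $1\le l\le D$, be as in Theorem~\ref{thmKey}. There exist a standard basis $R_1,\dots,R_E$ of a standard subspace of $\gR$, and a finite set $\gU$ of $D\times E$ matrices of rank $D$, with the following property. If $ad\equiv1\bmod c$ and $0\le d<c$, then for some $U\in\gU$
\begin{equation}\label{eqdual}
\vartheta_l(a/c)=c^{\,\nu_l+1/2}\sum_{i=1}^EU_{li}\,R_i(d/c),\qquad 1\le l\le D .
\end{equation}
\end{thm}

This is a form of the functional equation of incomplete Gauss sums; compare \cite[Theorem~3]{DM}.

\begin{proof}
Take $\Theta(\,\cdot\,;\nu,f,\lambda)$ with $f$ of period $M$ and $\lambda\in\Z_{>0}$. Insert the Fourier series of $B_{\nu+1}$ in \eqref{eqBern}, with $N=Mc$. For $\nu=0$ the jump of that series at the integers does no harm, because $f(0)=0$. Using the parity of $f$, we get
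\begin{gather*}
\Theta(a/c;\nu,f,\lambda)=\frac{2\,\nu!\,(Mc)^\nu}{(2\pi\I)^{\nu+1}}\sum_{j\ge1}\frac{G(j)}{j^{\nu+1}},\\
G(j)=\sum_{n\bmod Mc}f(n)\,\e\Big(\frac{\lambda an^2}{c}+\frac{jn}{Mc}\Big).
\end{gather*}

Put $L=\lambda M^2$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\Z)$. For $u,v\in\Z/2L\Z$ define
\[
\rho(\gamma)_{u,v}=(2\I Lc)^{-1/2}\sum_{\substack{n\bmod 2Lc\\ n\equiv u\bmod 2L}}\e\Big(\frac{an^2-2nv+dv^2}{4Lc}\Big).
\]
Up to sign, this is the matrix by which $\gamma$ acts on the theta functions of index $L$ \cite[Proposition~1.6]{Sh}. We use the classical fact that this action, the Weil representation, is unitary and has finite image. For $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ the matrix is the DFT on $\Z/2L\Z$, up to a scalar.

Define $f'$ on $\Z/2L\Z$ by $f'(2\lambda Mn)=f(n)$ and $f'=0$ off the multiples of $2\lambda M$. Put $f^\gamma(j)=\sum_uf'(u)\rho(\gamma)_{u,-j}$. Taking $2\lambda Mn$ as summation variable in $G(j)$, we find
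\[
G(j)=(2\I Lc)^{1/2}\,f^\gamma(j)\,\e\Big(-\frac{dj^2}{4Lc}\Big).
\]
Therefore
\[
\Theta(a/c;\nu,f,\lambda)=\frac{2\,\nu!\,M^\nu(2\I L)^{1/2}}{(2\pi\I)^{\nu+1}}\;c^{\,\nu+1/2}\,R\Big(\frac dc;\nu,f^\gamma,-\frac1{4\lambda M^2}\Big).
\]
The maps $f\mapsto f^\gamma$ are linear and injective, preserve parity, and are finite in number. The case $\lambda<0$ follows by complex conjugation. Since the numbers $-1/(4\lambda M^2)$, $\lambda\in\Lambda$, are distinct modulo squares, different pairs $(\lambda,\nu)$ are sent to different summands of one standard subspace of $\gR$. So each of the resulting matrices has rank $D$.
\end{proof}

\subsubsection*{Convergence of Riemann series}
For $\nu=0$ the series $R$ is not absolutely convergent, and some care is needed. Call $x\in\R$ \emph{Diophantine} if $\inf_{p/q}q^3|x-p/q|>0$. Almost every $x$ is Diophantine.

\begin{lem}\label{lemWeyl}
Let $R=R(\,\cdot\,;\nu,f,\lambda)$, and let $R^K$ be the sum of its first $K$ terms, where $K$ runs over the powers of $2$.
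\begin{enumerate}
\item[(i)] Every Diophantine $x$ belongs to, and is a density point of, a set on which $R$ converges uniformly.
\item[(ii)] The series converges at rational points, and for every $\eta>0$
\[
\lim_{K\to\infty}\limsup_{c\to\infty}\frac{\#\{0\le d<c:\ (d,c)=1,\ |(R-R^K)(d/c)|>\eta\}}{\varphi(c)}=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\nu=0$, so that $f$ is odd. Put $S(Y)=\sum_{n\le Y}f(n)\e(\lambda n^2x)$ and
\[
E_X=\{\,x:\ |\lambda x-p/q|\le X^{-7/4}\ \text{for some }p/q\text{ with }1\le q\le X^{1/4}\,\}.
\]
Within a fixed bounded interval, $E_X$ is covered by $O(X^{1/2})$ intervals of length $O(X^{-7/4})$.

If $x\notin E_X$, Dirichlet's theorem gives a reduced fraction with $|\lambda x-p/q|\le q^{-2}$ and $X^{1/4}<q\le X^{7/4}$. Expand $f$ in additive characters. Weyl's inequality \cite[Lemma~2.4]{Va} gives, for $X/2\le Y\le X$,
\[
S(Y)\ll Y^{1+1/40}\big(q^{-1}+Y^{-1}+qY^{-2}\big)^{1/2}\ll Y^{9/10}.
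\]
Let $G_K$ be the complement of the union of the $E_X$ over the powers of two $X\ge K$. By partial summation, $R$ converges uniformly on $G_K$.

If $x$ is Diophantine, so is $\lambda x$, and the distance from $x$ to $E_X$ is $\gg X^{-3/4}$ for large $X$. So $x\in G_K$ for some $K$. The interval of radius $\eta$ about $x$ meets $E_X$, with $X\ge K$, only if $X\gg\eta^{-4/3}$. Its part outside $G_K$ thus has measure $O(\eta^{5/3})$. This proves~(i).

For $x=d/c$, the terms of $S(Y)$ form an odd sequence of period $O(c)$, so $S(Y)=O(c)$. Hence $R$ converges, and the terms with $n>c^{3/2}$ contribute $O(c^{-1/2})$. It follows that $(R-R^K)(d/c)=O(K^{-1/10}+c^{-1/2})$, unless $d/c\in E_X$ for a power of two $X\in[K,2c^{3/2}]$. By M\"obius inversion, an interval of length $\ell$ contains $\ell\varphi(c)+O(c^{1/8})$ reduced fractions of denominator $c$. The proportion of exceptions is therefore $O\big(K^{-5/4}+c^{7/8}/\varphi(c)\big)$, which proves~(ii).
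\end{proof}

\section{A divergent series for almost every real number}\label{secDiv}

A Riemann series oscillates near $0$ and has no asymptotic power series there. It acquires one if we approach $0$ along a sequence on which the oscillation is frozen.

Let $R=R(\,\cdot\,;\nu,f,\lambda)$ with $f$ of period $M$. Put
\[
\hat f(n)=M^{-1/2}\sum_{j\bmod M}f(j)\,\e(-jn/M),\qquad \omega_n=\frac{\I\pi n^2}{2\lambda M^2},
\]
and let $\Pi$ be a positive integer multiple of $4|\lambda|M^2$, so that $\ee^{\omega_n\Pi}=1$. We say that $\tilde a+\tau^{1/2}\tilde b$, with $\tilde a,\tilde b\in\C((\tau))$, is Borel summable in a direction if the regular parts of $\tilde a$ and $\tilde b$ are. A branch of $\tau^{1/2}$ is fixed on each of the two vertical half-lines.

\begin{thm}\label{thmLoc}
For almost every $u>0$ there is a series $\tilde R_u\in\C[[\tau^{1/2}]]$ with the following properties.
\begin{itemize}
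\item $R(x)$ has the asymptotic expansion $\tilde R_u(x)$ along $x=1/(u+j\Pi)$, as the integer $j$ tends to $+\infty$.
\item $\tilde R_u$ is Borel summable in every direction except that of $-\omega_1$. For $\tau\in-\omega_1\R_{>0}$, the difference of its two lateral sums is
\begin{equation}\label{eqjump}
\sum_{n\ge1}\ee^{\omega_n/\tau}\,\ee^{-\omega_nu}\hat f(n)\sum_{0\le i\le\nu/2}\kappa_i\,n^{\nu-2i}\tau^i ,
\end{equation}
where the constants $\kappa_i$ depend only on $\nu,\lambda,M$, and $\kappa_0\ne0$.
\end{itemize}
\end{thm}

The expansion of Riemann's function at a rational point is due to Duistermaat \cite{Du}; see \cite{SU} for series that are not absolutely convergent. The feature needed here is the Stokes phenomenon \eqref{eqjump}.

\begin{proof}
By complex conjugation we may assume $\lambda>0$. Then $R(\tau)$ is holomorphic in the upper half-plane. Write $\nu+1=2k-\varepsilon$ with $k\ge1$ and $\varepsilon\in\{0,1\}$, so that $f$ has parity $(-1)^\varepsilon$. The derivative
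\[
R^{(k)}(\tau)=(2\pi\I\lambda)^k\sum_{n\ge1}n^\varepsilon f(n)\,\e(\lambda n^2\tau)
\]
is, up to a constant term, an ordinary theta series. Its transformation formula \cite[\S5]{HLSS} reads
\[
R^{(k)}(\tau)=C_0+C_1\tau^{-1/2}+C\,\tau^{-\varepsilon-1/2}\sum_{n\ge1}n^\varepsilon\hat f(n)\,\ee^{-\omega_n/\tau},
\]
where $C\neq0$ depends only on $\nu,\lambda,M$.

Integrate $k$ times along $[0,\tau]$, and put $b=k-\varepsilon+\frac12$. The substitution $\sigma=\tau/(1+z)$ gives
\begin{multline*}
\int_0^\tau\frac{(\tau-\sigma)^{k-1}}{(k-1)!}\,\sigma^{-\varepsilon-1/2}\,\ee^{-\omega/\sigma}\,\dd\sigma\\
=\tau^{b-1}\ee^{-\omega/\tau}\Big[\Big(\frac\tau\omega\Big)^k+\int_0^\infty\ee^{-\omega z/\tau}\psi(z)\,\dd z\Big],
\end{multline*}
where $\psi(z)=z^{k-1}\big((1+z)^{-b}-1\big)/(k-1)!$. We obtain
\begin{equation}\label{eqloc}
R(\tau)=p(\tau^{1/2})+\tau^{\nu+1/2}R^*(1/\tau)+\tau^{b-1}\int_0^{\I\infty}\ee^{-\xi/\tau}\hat\phi_{1/\tau}(\xi)\,\dd\xi ,
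\end{equation}
where $p$ is a polynomial and
\begin{align*}
R^*(u)&=C\sum_{n\ge1}n^\varepsilon\hat f(n)\,\omega_n^{-k}\,\ee^{-\omega_nu},\\
\hat\phi_u(\xi)&=C\sum_{n\ge1}n^\varepsilon\hat f(n)\,\ee^{-\omega_nu}\,\omega_n^{-1}\psi(\xi/\omega_n).
\end{align*}
Note that $R^*$ is a multiple of the Riemann series $R\big(\,\cdot\,;\nu,\hat f,-1/(4\lambda M^2)\big)$.

We have $\psi(z)=O(|z|^k)$ near $0$ and in each closed sector that avoids $\R_{<0}$. So, uniformly for $\operatorname{Im}u\le0$, the $n$th term of $\hat\phi_u$ is $O(|\xi|^kn^{\varepsilon-2k-2})$ in the corresponding regions. Thus $\hat\phi_u$ is holomorphic off the ray $-\omega_1[1,\infty)$, with polynomial growth in closed sectors that avoid it.

For $\tau$ in the first quadrant we can rotate the path in \eqref{eqloc} to $\R_{>0}$. Take $\tau=1/(u-\I\eta)$ with $u>0$ and let $\eta\to0^+$. If $u$ and $1/u$ are Diophantine, then Lemma~\ref{lemWeyl}(i), Abel's theorem and dominated convergence show that \eqref{eqloc} holds at $\tau=1/u$, with the path $\R_{>0}$.

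Now $R^*(u)$ and $\hat\phi_u$ are $\Pi$-periodic in $u$. So the first assertion holds, for almost every $u$, with
\[
\tilde R_u(\tau)=p(\tau^{1/2})+R^*(u)\,\tau^{\nu+1/2}+\tau^{b-1}\sum_{j\ge0}\hat\phi_u^{(j)}(0)\,\tau^{j+1}.
\]
The bounds on $\hat\phi_u$ give the summability, and they allow us to compute the difference of the lateral sums term by term. Put $A=-\omega_n/\tau>0$ and $w=1+z$. Along a Hankel contour around $\R_{\le0}$ in the $w$-plane,
\[
\int\ee^{A(w-1)}(w-1)^{k-1}w^{-b}\,\dd w
=2\pi\I\,\ee^{-A}\sum_{i=0}^{k-1}(-1)^{k-1-i}\binom{k-1}{i}\frac{A^{b-1-i}}{\Gamma(b-i)} .
\]
Since $2(b-1)+\varepsilon=\nu$, the product $n^\varepsilon\tau^{b-1}A^{b-1-i}$ is a non-zero constant multiple of $n^{\nu-2i}\tau^i$. As $k-1=\lfloor\nu/2\rfloor$ and $1/\Gamma(b)\ne0$, we get \eqref{eqjump}.
\end{proof}

\section{Stokes phenomenon and algebraic independence}\label{secStokes}

Let $\gK$ be the field of convergent Laurent series in $\tau^{1/2}$. Borel summation in a given direction is a homomorphism of $\gK$-algebras, and a series is the asymptotic expansion of its sum \cite[Chapter~5]{MS}. The following lemma is an instance of a principle of \'Ecalle \cite{Ec} and Ramis \cite{Ra}: algebraic relations are preserved by the Stokes phenomenon.

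\begin{lem}\label{lemStokes}
Let $\tilde\phi=(\tilde\phi_1,\dots,\tilde\phi_E)\in\C((\tau^{1/2}))^E$ be Borel summable in every non-vertical direction, and let $\omega\in\I\R_{>0}$. Suppose that on each half-line $\pm\I\R_{>0}$ the difference of the lateral sums is $\sum_{j\ge1}\ee^{\mp j\omega/\tau}\,v_{\pm j}$. Here the vectors $v_j\in\C[\tau^{\pm1/2}]^E$ are assumed to have bounded exponents, and coefficients of polynomial growth in $|j|$. If the $v_j$ span $\gK^E$, then $\tilde\phi_1,\dots,\tilde\phi_E$ are algebraically independent over $\gK$.
\end{lem}

\begin{proof}
Suppose that $Q(\tilde\phi)=0$, with $0\ne Q\in\gK[X]$ of minimal degree. Put $v(t)=\sum_{j\ge1}t^jv_j$ and expand
\[
Q(X+v(t))-Q(X)=\sum_{j\ge1}t^jQ_j(X),\qquad \deg Q_j<\deg Q .
\]
Both lateral sums along $\I\R_{>0}$ are zeros of $Q$. So the left-hand side vanishes when $t=\ee^{-\omega/\tau}$ and $X$ is the appropriate lateral sum $\phi$.

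Suppose that $Q_j$ is the first non-zero coefficient. Then $Q_j(\phi)=O(|\tau|^{-N}\ee^{-\omega/\tau})$ for some $N$, so its asymptotic expansion $Q_j(\tilde\phi)$ is zero. This contradicts minimality. Hence $Q$ is invariant under translation by $v(t)$, and so by all its integer multiples. It follows that $v(t)\cdot\nabla Q=0$, that is, $v_j\cdot\nabla Q=0$ for all $j>0$. The other half-line gives the same for $j<0$. Thus $\nabla Q=0$, and $Q$ is a non-zero constant, which is absurd.
\end{proof}

\begin{thm}\label{thmInd}
Let $R_1,\dots,R_E$ be a standard basis of a standard subspace of $\gR$. Let $\ell_1,\dots,\ell_s$ be linear forms on $\R^N$ with integer coefficients, non-zero and pairwise non-proportional. Put $x_j(y)=b_j+\ell_j(y)$ with $b_j\in\Q$. If a polynomial $Q\in\C[Z_{ji}]$ satisfies
\[
Q\big(R_i(x_j(y))\big)=0
\]
for almost every $y$ in a non-empty open set $O$, then $Q=0$.
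\end{thm}

\begin{proof}
\emph{One variable.} We first show that linearly independent Riemann series satisfy no non-trivial polynomial relation almost everywhere on an interval $(0,\eta)$. It is enough to treat a standard basis $R_i=R(\,\cdot\,;\nu_i,f_i,\lambda_i)$.

Choose $\Pi$ suitable for all the $R_i$. For almost every $u$, Theorem~\ref{thmLoc} applies and the relation holds at $1/(u+j\Pi)$ for all large $j$. The relation then holds between the formal series $\tilde R_{i,u}$. All the $\omega_n$ lie in one lattice $\omega\Z$, so by Lemma~\ref{lemStokes} it remains to check that the coefficients of \eqref{eqjump} span $\gK^E$.

Suppose that they are annihilated by a non-zero vector $(a_i)\in\gK^E$, and choose $\lambda\in\Lambda$ equal to some $\lambda_i$ with $a_i\neq0$. Different elements of $\Lambda$ give disjoint sets of $\omega_n$. Dividing by $\ee^{-\omega_nu}$, we get
\[
\sum_{i:\ \lambda_i=\lambda}a_i\,\hat f_i(n)\big(\kappa_0(\nu_i)\,n^{\nu_i}+\text{lower powers of }n\big)=0\qquad(n\ge1).
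\]
On each residue class modulo $M$ this is a polynomial identity in $n$. Let $\nu$ be the largest $\nu_i$ that occurs with $a_i\ne0$. Then $\sum a_i\hat f_i=0$, the sum being over the $i$ with $(\lambda_i,\nu_i)=(\lambda,\nu)$. This is impossible, because these $f_i$ are linearly independent and the DFT is injective.

\smallskip
\emph{Several variables.} The relation in the theorem holds at \emph{every} $y\in O$ for which all the $x_j(y)$ are Diophantine. Indeed, by Lemma~\ref{lemWeyl}(i), such a $y$ is a density point of a set that contains it and on which all the functions $R_i\circ x_j$ are continuous. So we may restrict the relation to any line on which no $x_j$ is constant.

Choose distinct primes $p_1,\dots,p_s>s$ at which the elements of $\Lambda$ are units, and modulo which the $\ell_j$ remain non-zero and pairwise non-proportional. Modulo $p_j$, the kernel of $\ell_j$ is not covered by the kernels of the other $s-1$ forms. By the Chinese remainder theorem, there is $v\in\Z^N$ such that, for each $j$, the prime $p_j$ divides $\ell_j(v)$ exactly once and divides no other $\ell_{j'}(v)$.

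Take $y_0\in O\cap\Q^N$ and consider the Riemann series $R_i\big(x_j(y_0)+\ell_j(v)x\big)$. For fixed $j$ they are linearly independent. For different $j$ they have disjoint frequencies, as the parities of the $p_j$-adic valuations show. So all $sE$ of them are linearly independent. They satisfy $Q=0$ for almost every small $x>0$, whence $Q=0$.
\end{proof}

\begin{rem}
Lemma~\ref{lemStokes} also applies to the formal series $\tilde\Theta$ of \cite{HLSS}. By \cite[\S5]{HLSS} and differentiation in $\tau$, their Stokes coefficients have the form $\hat f(n)\big(\kappa\,\tau^{-\nu-1/2}n^\nu+\text{lower powers of }n\big)$ with $\kappa\neq0$. The argument above then shows that the asymptotic series at $0$ of linearly independent elements of $\gT$ are algebraically independent over $\gK$.
\end{rem}

\section{Action of the Galois group}\label{secGal}

We now prove Theorem~\ref{thmKey}. Put $z=P(\e(\beta),\vartheta_l(\alpha_j))$ and $c=\min_jc_j$, so that $c\to\infty$. Suppose that the conclusion fails. We shall pass to subsequences freely, so we may assume that $h(z)/\log c\to0$.

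\subsection*{The conjugates}
Let $t\in\widehat\Z^\times$ be the cyclotomic character of an automorphism of $\Qb$ that fixes the coefficients of $P$. The $f_l$ are rational-valued and the $\lambda_l$ are integers. So, by \eqref{eqBern}, this automorphism sends $z$ to
\[
z(t)=P\big(\e(t\beta),\vartheta_l(t\alpha_j)\big).
\]
For a suitable $N_0$, every element of $\gG=\{t\in\widehat\Z^\times:\ t\equiv1\bmod N_0\}$ arises in this way. We regard $t$ as a random element of $\gG$ for the Haar measure.

The height $h(z)$ is at least the mean of $\log^+|\cdot|$ over the conjugates of $z$. The automorphisms just described form a subgroup of fixed finite index. So the expectation of $\log^+|z(t)|$ is $O(h(z))=o(\log c)$, and Markov's inequality gives
\begin{equation}\label{eqsmall}
c^{-1/2}z(t)\to0\quad\text{in probability.}
\end{equation}

\subsection*{The inverse fractions}
Write $\alpha_j=a_j/c_j$ in lowest terms and put $x_j=d_j/c_j\in\Q/\Z$, where $a_jd_j\equiv1\bmod c_j$. When $\alpha_j$ is replaced by $t\alpha_j$, the fraction $x_j$ is replaced by $t^{-1}x_j$.

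By a diagonal extraction we may assume that, for each $\chi'\in\Z^s$, the sequence $\chi'\cdot x$ is either eventually constant or of order tending to infinity. The $\chi'$ of the first kind form a subgroup $\Gamma$, and $\Z^s/\Gamma$ is torsion-free. We claim that
\begin{equation}\label{eqGamma}
\text{every non-zero element of $\Gamma$ has at least three non-zero entries.}
\end{equation}

A single entry is impossible, because $c_j\to\infty$. Suppose that there are exactly two, say the first two. After multiplication by an integer, we have $u_1x_1+u_2x_2=0$ for all large $m$, with fixed non-zero integers $u_1,u_2$. Write $c_1=qk_1$ and $c_2=qk_2$ with $q=\gcd(c_1,c_2)$. Then
\[
u_1d_1k_2+u_2d_2k_1\equiv0\pmod{qk_1k_2}.
\]
So $k_1\mid u_1$ and $k_2\mid u_2$, and $(k_1,k_2)$ takes finitely many values. Multiplying by $a_1a_2$ and reducing modulo $q$ gives $u_1k_2a_2+u_2k_1a_1\equiv0\pmod q$. In other words,
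\[
(u_2k_1^2\,\chi_1+u_1k_2^2\,\chi_2)\cdot\beta=0 .
\]
This contradicts genericity, since $\chi_1$ and $\chi_2$ are not proportional. The claim follows.

\subsection*{The limit law}
Let $\T=\R/\Z$. We may assume that the law of $(t\beta,t^{-1}x)$ converges to a probability measure $\mu$ on $\T^r\times\T^s$. As in \cite{DM}, we study it with Kloosterman sums.

Let $\xi,\xi'\in\Q/\Z$ generate a group of order $N$. The mean of $\e(t\xi+t^{-1}\xi')$ over $\widehat\Z^\times$ is the Kloosterman sum $S(N\xi,N\xi';N)$ divided by $\varphi(N)$. Since $\gcd(N\xi,N\xi',N)=1$, this mean is $O(N^{-1/3})$ by Weil's bound \cite[Corollary~11.12]{IK}. The same estimate holds for the mean over $\gG$. To see this, expand the indicator function of $\gG$ in additive characters modulo $N_0$; each of them changes $N$ by a bounded factor.

It follows that the Fourier coefficient $\hat\mu(\chi,\chi')$ vanishes unless $\chi=0$ and $\chi'\in\Gamma$. So $\mu$ is invariant under $\T^r\times\mathbb S$, where $\mathbb S\subset\T^s$ is the subtorus with annihilator $\Gamma$. By \eqref{eqGamma}, each coordinate is uniformly distributed under $\mu$. Since $\Gamma$ is finitely generated, a fixed multiple of $t^{-1}x$ lies in $\mathbb S$ for all $t$ and all large $m$. Hence
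\begin{equation}\label{eqmu}
\parbox{0.8\textwidth}{$\mu$ is a convex combination of the Haar measures of finitely many torsion translates of $\T^r\times\mathbb S$.}
\end{equation}

Let $R_i$ and $\gU$ be given by Theorem~\ref{thmDual}. We evaluate $R_i$ at a point of $\T$ through its representative in $[0,1)$. Then the random vector
\[
W(t)=\big(\e(t\beta),R_i(t^{-1}x_j)\big)
\]
converges in law to $W_\infty=(\e(\xi),R_i(\xi'_j))$, where $(\xi,\xi')$ has law $\mu$. Indeed, this is clear with the partial sums $R_i^K$ in place of the $R_i$, because these are continuous outside a $\mu$-null set. The errors are small in probability when $K$ is large. For $W_\infty$ this follows from Lemma~\ref{lemWeyl}(i). For $W(t)$ it follows from Lemma~\ref{lemWeyl}(ii), since the law of $t^{-1}x_j$ is at most $\varphi(N_0)$ times the uniform law on the reduced fractions of denominator $c_j$.

\subsection*{End of the proof}
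For $U=(U^1,\dots,U^s)\in\gU^s$, let $P_U(Y,Z)$ be obtained from $P$ by the substitution
\[
X_{jl}=c_j^{\,\nu_l+1/2}\sum_iU^j_{li}Z_{ji}.
\]
It depends on $m$, but stays in a fixed finite-dimensional space, on which we choose a norm. The $U^j$ have rank $D$ and $P$ involves some $X_{jl}$, so $\|P_U\|\gg c^{1/2}$. We may assume that $P_U/\|P_U\|$ converges to a non-zero polynomial $Q_U$, for each of the finitely many $U$.

By \eqref{eqdual}, for every $t$ there is a $U$ with $z(t)=P_U(W(t))$. Since $W(t)$ converges in law, \eqref{eqsmall} implies that $\min_U|Q_U(W(t))|\to0$ in probability. So the non-zero polynomial $Q=\prod_UQ_U$ vanishes almost surely at $W_\infty$.

Choose a translate of positive mass in \eqref{eqmu}. On a small open part of it, the representatives of the $\xi'_j$ in $(0,1)$ have the form $b_j+\ell_j(y)$, with $b_j\in\Q$ and integer linear forms $\ell_j$ on $\R^{\dim\mathbb S}$. The integer relations between the $\ell_j$ are the elements of $\Gamma$. By \eqref{eqGamma}, these forms are non-zero and pairwise non-proportional.

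By Fubini's theorem, there is $\xi\in\T^r$ such that $Q(\e(\xi),\,\cdot\,)$ is a non-zero polynomial which vanishes at $\big(R_i(b_j+\ell_j(y))\big)$ for almost every $y$ in an open set. This contradicts Theorem~\ref{thmInd}, and Theorem~\ref{thmKey} is proved.\qed

\section{Quantum invariants of Seifert homology spheres}\label{secSeifert}

For an oriented integral homology sphere $\Sigma$, let $J_\Sigma(\zeta)\in\Z[\zeta]$ be its $\mathrm{SU}(2)$ WRT invariant, normalised by $J_{S^3}=1$. It is the value at $\zeta$ of Habiro's unified invariant \cite{Ha}. In particular it commutes with the Galois action, it is multiplicative under connected sum, and $J_{-\Sigma}(\zeta)=J_\Sigma(\zeta^{-1})$.

By a \emph{Seifert sphere} we mean $\pm\Sigma(p_1,\dots,p_r)$, with $r\ge3$ and $p_1,\dots,p_r\ge2$ pairwise coprime. We put $p=p_1\cdots p_r$.

\begin{thm}\label{thmSeif}
\begin{enumerate}
\item[(a)] Let $\Sigma_1,\dots,\Sigma_g$ be Seifert spheres with distinct products $p$. For every polynomial $P\neq0$, the number $P\big(\zeta,J_{\Sigma_1}(\zeta),\dots,J_{\Sigma_g}(\zeta)\big)$ is non-zero for all but finitely many roots of unity $\zeta$.
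\item[(b)] Let $X$ and $X'$ be connected sums of Seifert spheres that are different as oriented manifolds. There is $\delta>0$ such that $h\big(J_X(\zeta)-J_{X'}(\zeta)\big)\ge\delta\log\ord\zeta$ for all but finitely many $\zeta$. In particular $J_X$ and $J_{X'}$ agree at only finitely many roots of unity.
\item[(c)] For given Seifert spheres $\Sigma$ and $\Sigma'$, the equation $J_\Sigma(\zeta)=J_{\Sigma'}(\zeta')$ has only finitely many solutions other than those with $(\Sigma',\zeta')=(\Sigma,\zeta)$ or $(-\Sigma,\zeta^{-1})$. In particular $J_\Sigma(\zeta)$ generates the field $\Q(\zeta)$ for all but finitely many $\zeta$.
\end{enumerate}
\end{thm}

Beliakova and L\^e \cite{BL} proved that the whole unified invariant separates Seifert homology spheres. Part~(b) extends this to connected sums and to arbitrary infinite sets of roots of unity.

\subsection*{The series of a Seifert sphere}
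For $\epsilon\in\{\pm1\}^r$ and $j\in\Z$, put $n(\epsilon,j)=p\,\big(2j+r-2+\sum_i\epsilon_i/p_i\big)$. By \cite[Theorem~2.2]{FIMT}, for one of the two orientations there is $\sigma\in\Q$ such that, at every $\zeta=\e(1/K)$ with $K\ge3$, the number $(\zeta-1)J_\Sigma(\zeta)$ is the radial limit of
\begin{equation}\label{eqFIMT}
\frac{(-1)^r}2\sum_{\epsilon}\sum_{j\ge0}\epsilon_1\cdots\epsilon_r\binom{j+r-3}{r-3}\,q^{\sigma+n(\epsilon,j)^2/4p}.
\end{equation}

The integers $n(\epsilon,j)$ are prime to $p$, and their squares are all congruent modulo~$4p$. Moreover
\begin{equation}\label{eqgcd}
\gcd\Big(\frac{n(\epsilon,j)-n(\epsilon',j')}2,\ p\Big)=\prod_{i:\ \epsilon_i=\epsilon'_i}p_i ,
\end{equation}
so they fill $2^r$ distinct classes modulo $2p$.

Let $a(n)$ be the coefficient in \eqref{eqFIMT} attached to $n=n(\epsilon,j)$, extended polynomially to all $j\in\Z$ and by $0$ to the other classes. This is a quasi-polynomial in $n$. It is odd, as the involution $(\epsilon,j)\mapsto(-\epsilon,2-r-j)$ shows. So
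\[
\theta_\Sigma(x)=\sum_{n\ge1}a(n)\,\e(n^2x/4p)
\]
belongs to $\gT$, and \eqref{eqFIMT} differs from $\e(\sigma x)\theta_\Sigma(x)$ by finitely many terms.

The exponents in \eqref{eqFIMT} are all congruent to some $\rho$ modulo $1$. By \eqref{eqBern}, $J_\Sigma(\I)\in\e(\rho/4)\,\Q(\I)$. But $J_\Sigma(\I)\in\Z[\I]$ is congruent to $1$ modulo $1-\I$, hence non-zero, and so $\rho\in\Z$. Consequently there is a Laurent polynomial $b_\Sigma$ with rational coefficients such that
\begin{equation}\label{eqJ}
(\zeta-1)J_\Sigma(\zeta)=\e(\sigma\alpha)\,\theta_\Sigma(\alpha)+b_\Sigma(\zeta),\qquad\zeta=\e(\alpha),
\end{equation}
for $\alpha=1/K$. By \eqref{eqBern}, the right-hand side depends only on $\zeta$ and commutes with the Galois action. So \eqref{eqJ} holds whenever $\ord\zeta\ge3$. For the opposite orientation we get a formula of the same shape, with $\theta_{-\Sigma}(x)=-\theta_\Sigma(-x)$.

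The line $\C\theta_\Sigma$ determines $\Sigma$. Indeed, the sign of the frequencies gives the orientation. Four times any frequency has denominator $p$. The support of $a$ then gives the $p_i$, by \eqref{eqgcd}.

\begin{proof}[Proof of Theorem \ref{thmSeif}]
Write $\zeta=\xi^N$ and $\zeta'=\xi'^N$, with $N$ so divisible that all the relevant $N\sigma$ are integers and all the $\theta_\Sigma(Nx)$ lie in $\gT_\Z$.

(a) Series with distinct $p$ have disjoint frequencies, so they are linearly independent. Substitute \eqref{eqJ} in $P$, clear the denominators $\zeta-1$, and apply Theorem~\ref{thmOne}.

(b) Choose a basis $T_1,\dots,T_g$, with rational coefficients, of the span of the series $\theta_\Sigma(Nx)$ of all the summands. By \eqref{eqJ}, $J_X$ is a polynomial in the $T_i(\xi)$ with coefficients in $\Q(\xi)$. Its part of top degree is a non-zero multiple of the product of the linear forms that represent the summands of $X$. By unique factorisation, this part determines $X$. So $J_X-J_{X'}$ involves some $T_i$. The denominators are powers of $\zeta-1$, which have bounded height, and Theorem~\ref{thmOne} applies.

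(c) By (a), there are only finitely many solutions with a given $\zeta$ or a given $\zeta'$. Apply Theorem~\ref{thmMM} to the equation in $(\xi,\xi')$ obtained from \eqref{eqJ} by clearing denominators. We need only consider a coset $B$ on which neither coordinate is constant. The equation is affine in the two boundary values, with coefficients that are not identically zero on $B$, so $L_B\ne\C^2$.

By Remark~\ref{remLB}, $B$ is then a curve, along which $\alpha=ax+b$ and $\alpha'=a'x+b'$. Moreover $\theta_\Sigma(ax+b)=\kappa\,\theta_{\Sigma'}(a'x+b')$ for some $\kappa\neq0$, and $L_B$ is the corresponding line. Since the equation holds on $B\times L_B$, we have
\[
\kappa\,\frac{\e(\sigma(ax+b))}{\e(ax+b)-1}=\frac{\e(\sigma'(a'x+b'))}{\e(a'x+b')-1}
\]
identically in $x$. Comparing poles gives $a'=\pm a$ and $b'\equiv\pm b\bmod1$, with the same sign. So $\zeta'=\zeta^{\pm1}$ on $B$. As $\theta_{\Sigma'}(x+1)$ is proportional to $\theta_{\Sigma'}(x)$, we find that $\theta_{\Sigma'}(\pm x)$ is proportional to $\theta_\Sigma(x)$. Hence $\Sigma'=\pm\Sigma$.

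Finally take $\Sigma'=\Sigma$, and note that $\Sigma\ne-\Sigma$. For all but finitely many $\zeta$, the conjugates of $\zeta$ give distinct values of $J_\Sigma$. So $J_\Sigma(\zeta)$ generates $\Q(\zeta)$.
\end{proof}

\end{document}
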